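# Semilinear equations with smooth measure data without monotonicity, compactness or transience

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimsiak and Rozkosz solved $-Lu=f(x,u)+\mu$ for quasi-regular Dirichlet forms when $f$ is monotone and the data have finite potentials. Later work replaced monotonicity by a sign condition, at the price of a compactness hypothesis on $L$. We show that the sign condition needs no such hypothesis: least and greatest solutions exist for every right Markov process. We then remove transience. For an arbitrary quasi-regular Dirichlet form and finite data, we prove existence and regularity under a Landesman–Lazer condition, which is also necessary when $f$ is strictly decreasing. Finally, we show that compactness cannot be dropped for systems of two equations.

## 1. Introduction and results

We study
$$-Lu=f(x,u)+\mu. \tag{1}$$
Here $L$ generates a Markov process $X$ with state space $E$ and lifetime $\zeta$, and $\mu$ is a smooth signed measure with additive functional $A^\mu$. The function $f:E\times\mathbb R\to\mathbb R$ is always measurable in $x$ and continuous in $y$. We write
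$$f_u=f(\cdot,u),\qquad F_r=\sup_{|y|\le r}|f(\cdot,y)|,\qquad T_ku=(-k)\vee u\wedge k,\qquad R\mu(x)=\mathbb E_xA^\mu_\zeta .$$

### 1.1. Previous results

Let $L$ be associated with a quasi-regular Dirichlet form $\mathcal E$ on $L^2(E;m)$. Klimsiak and Rozkosz [KR1] call $u$ a *probabilistic solution* if $R|f_u|<\infty$ and $u=Rf_u+R\mu$ quasi-everywhere (q.e.). They prove existence and uniqueness when $f$ is nonincreasing in $y$, each $f(\cdot,y)$ is quasi-integrable, and $R|f(\cdot,0)|+R|\mu|<\infty$ [KR1, Theorem 3.8].

For transient forms and finite data they also show that $f_u\in L^1(m)$ and that $T_ku$ belongs to the extended Dirichlet space $\mathcal F_e$ [KR1, Corollary 4.3]. For an irreducible recurrent form, their hypotheses force $f(\cdot,0)=0$ and $\mu=0$.

Later papers weaken monotonicity to the sign condition
$$f(x,y)\operatorname{sgn}y\le g(x)\quad\text{for all }x,y,\qquad g:E\to[0,\infty)\text{ measurable}. \tag{S}$$
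Each of them adds a hypothesis on the operator.

* Klimsiak [K1] treats equations and systems. He assumes that the resolvent maps bounded sequences to sequences with an a.e. convergent subsequence. For general right processes he assumes Meyer's absolute continuity hypothesis (L).
* Klimsiak and Rozkosz [KR2] treat transient symmetric regular forms, with $g=0$ and $F_r\in L^1(m)$. They assume that every sequence of bounded energy has an a.e. convergent subsequence.
* Klimsiak [K2] also treats non-smooth measures, for transient symmetric regular forms that have a Green function.

Without transience, solvability conditions of Landesman–Lazer type are classical for elliptic operators on Euclidean domains [LL, BBC, BCS]. They are also known for random walk spaces satisfying Poincaré-type inequalities [ST]. I know of no such theorem for general Dirichlet forms.

### 1.2. Arbitrary right processes

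Let $X$ be a right process [Sh]. An *additive functional* is here adapted, right-continuous, nondecreasing and zero at time $0$, and its Stieltjes measure is carried by $(0,\zeta)$.

Fix a continuous additive functional $B$ that is finite and strictly increasing on $[0,\zeta)$, and put $R_B\psi(x)=\mathbb E_x\int_0^\zeta\psi(X_t)\,dB_t$. Equation (1) corresponds to $B_t=t\wedge\zeta$. Our local integrability hypothesis is
$$\int_0^tF_r(X_s)\,dB_s<\infty\quad\text{for all }t<\zeta\text{ and }r>0,\ \text{almost surely}. \tag{Q}$$

**Theorem A.** *Let $X$ be any right process and let $A^1,A^2$ be additive functionals, not necessarily continuous. Assume (S), (Q) and*
$$p_i(x):=\mathbb E_xA^i_\zeta+R_Bg(x)<\infty,\qquad x\in E,\ i=1,2.$$
*Then the problem*
$$R_B|f_u|<\infty,\qquad u(x)=R_Bf_u(x)+\mathbb E_x(A^1_\zeta-A^2_\zeta),\quad x\in E, \tag{2}$$
*has a least and a greatest solution. Every solution satisfies*
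$$-p_2\le u\le p_1,\qquad |u|+R_B|f_u|\le p_1+p_2. \tag{3}$$
*If $f$ is nonincreasing in $y$, the solution is unique.*

*Suppose that $X$ comes from a quasi-regular Dirichlet form, or from a semi-Dirichlet form as in [KR1, §5], and that $A^1,A^2$ are continuous. Then the same holds with hypotheses and conclusions understood q.e., and the solutions are quasi-continuous.*

Taking $g=|f(\cdot,0)|$ recovers the existence and uniqueness statements of [KR1, Theorems 3.8 and 5.4]. For scalar equations, Theorem A removes the compactness hypotheses of [K1] and [KR2].

### 1.3. Arbitrary Dirichlet forms

Let $\mathcal E$ be a quasi-regular Dirichlet form on $L^2(E;m)$. It need not be symmetric, transient or irreducible. Let $\mathcal M$ be the space of finite signed smooth measures, with total variation norm $\|\cdot\|$. We identify a function $\psi$ with the measure $\psi m$. For bounded Borel $\phi\ge0$ put
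$$R^\phi\sigma(x)=\mathbb E_x\int_0^\zeta e^{-\int_0^t\phi(X_s)ds}\,dA^\sigma_t ,$$
and write $R_\alpha$ when $\phi$ is the constant $\alpha$. A *rate* is a Borel function $\phi:E\to(0,1]$.

**Definition.** Let $\sigma\in\mathcal M$. A quasi-continuous function $u$ *solves* $-Lu=\sigma$ if, for some rate $\phi$ with $\phi u\in L^1(m)$,
$$u=R^\phi(\phi u+\sigma)\quad\text{q.e.} \tag{4}$$
It *solves* (1) if $f_u\in L^1(m)$ and (4) holds with $\sigma=f_u+\mu$.

This is the definition of [KR1] applied to the equation $-Lu+\phi u=\phi u+\sigma$. We show that it does not depend on $\phi$. For transient forms and the data considered below, it gives exactly the probabilistic solutions of [KR1].

The *conservative part* is $E_c=\{R\psi=\infty\}$, where $0<\psi\in L^1(m)$. Up to null sets it does not depend on $\psi$. A Borel set $I$ is *recurrent* if
$$m(I)>0,\qquad m(I\setminus E_c)=0,\qquad R_1\mathbf 1_I=\mathbf 1_I\ \text{ q.e.}$$
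A transient form has no recurrent sets. An irreducible recurrent form has only $I=E$, up to exceptional sets. Put
$$f_+(x)=\limsup_{y\to+\infty}f(x,y),\qquad f_-(x)=\liminf_{y\to-\infty}f(x,y).$$

**Theorem B.** *Let $\mathcal E$ be any quasi-regular Dirichlet form and let $\mu\in\mathcal M$. Let $f$ be Borel. Assume (S) with $g\in L^1(m)$, and assume (Q) with $B_t=t\wedge\zeta$ for q.e. starting point.*

*(i) Equation (1) has a least and a greatest solution provided that*
$$\int_If_+\,dm+\mu(I)<0<\int_If_-\,dm+\mu(I)\quad\text{for every recurrent set }I. \tag{LL}$$

*(ii) Every solution satisfies $T_ku\in\mathcal F_e$ for all $k>0$, and*
$$\|f_u\|_{L^1}\le2\|g\|_{L^1}+\|\mu\|,\qquad \mathcal E(T_ku,T_ku)\le k\,(\|g\|_{L^1}+\|\mu\|).$$

*(iii) If $f_+(x)<f(x,y)<f_-(x)$ for all $x,y$, then (LL) is necessary for existence.*

*(iv) If $f$ is nonincreasing in $y$, any two solutions have the same $f_u$ a.e. and agree a.e. outside $E_c$.*

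*In particular, if $f$ is strictly decreasing in $y$, then (1) is solvable if and only if (LL) holds, and the solution is unique.*

The integrals in (LL) are well defined, possibly infinite, because $f_+\le g$ and $f_-\ge-g$. Condition (Q) holds if every $F_r$ is integrable. For transient forms (LL) is vacuous.

### 1.4. Systems

**Theorem C.** *There exist a regular transient Dirichlet form on a compact probability space $(E,m)$ satisfying the strong sector condition, a vector $c\in\mathbb R^2$, and a bounded continuous map $\mathbf f:E\times\mathbb R^2\to\mathbb R^2$ with $\langle\mathbf f(x,y),y\rangle\le0$, such that the system $-Lu=\mathbf f(x,u)+c\,m$ has no solution.*

Thus the compactness hypothesis of [K1] is superfluous for one equation, but cannot be omitted for two.

### 1.5. Examples and remarks

1. Let $L$ be the Ornstein–Uhlenbeck operator of [KR1, §6.4], with invariant Gaussian measure $\gamma$. Its form is irreducible and recurrent, and [KR1] treats $L-\lambda$ with $\lambda>0$. By Theorem B, for continuous strictly increasing $\beta$, the equation $-Lu+\beta(u)=\mu$ is solvable exactly when $\beta(-\infty)<\mu(E)<\beta(+\infty)$.

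2. In that example take an infinite-dimensional space, drift $-x/2$, and an injective trace-class covariance. The normalized coordinates $\xi_n$ are i.i.d. Gaussians of equal energy, and the functions $R_\alpha\mathbf 1_{\{\xi_n>0\}}$ are i.i.d. and nonconstant. So the compactness hypotheses of [K1, KR2] fail, even for $L-\lambda$. Theorems A and B still apply, with non-monotone $f$.

3. The factor $2$ in B(ii) is optimal, even for monotone $f$ and transient forms. Take $E=\{1,2\}$ with counting measure and $\mathcal E(u,u)=(u(1)-u(2))^2+\varepsilon u(2)^2$. Let $f(1,y)=1$, $f(2,y)=-y$ and $\mu=0$. Then $\|f(\cdot,0)\|_{L^1}=1$ and $\|f_u\|_{L^1}=1+(1+\varepsilon)^{-1}$. This factor should therefore also appear in [KR1, Proposition 3.10(i)].

**Methods.** A time change makes the nonlinearity bounded, and order then replaces compactness. The monotone Lipschitz approximation in Lemma 1 is the device used for backward stochastic equations by Lepeltier and San Martín [LSM]. Theorem B rests on barriers whose finiteness follows from Hopf's decomposition, so no spectral gap is needed. Theorem C is inspired by the failure of random fixed point theorems found by Ochs and Oseledets [OO].

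## 2. Tools

In §§2–3, measurable means universally measurable. Functions vanish at the cemetery $\partial$, and $X_\infty=\partial$. We use three standard facts.

**(P1) Potentials** [Sh]. Let $D$ be an additive functional with $q=\mathbb E_\cdot D_\zeta<\infty$. Then $q$ is excessive, $q(X)$ is càdlàg with bounded paths, and $q(X)+D$ is a uniformly integrable martingale. Hence $\mathbb E_xq(X_{S_n})\to0$ whenever stopping times $S_n$ increase to a limit $\ge\zeta$.

**(P2) Time change** [Sh, §65; CF, Appendix A.3]. Let $C$ be a continuous additive functional, finite and strictly increasing on $[0,\zeta)$, and let $\tau_s=\inf\{t:C_t>s\}$. Then $\check X_s=X_{\tau_s}$ is a right process on $E$, with filtration $(\mathcal F_{\tau_s})$, and
$$\int_0^s\psi(\check X_r)\,dr=\int_0^{\tau_s\wedge\zeta}\psi(X_t)\,dC_t.$$

**(P3) Tanaka's inequality.** Let $Y,D$ be adapted and càdlàg, with $Y_0$ constant and $D$ of integrable variation on bounded intervals. If $Y+D$ is a local submartingale, there are bounded stopping times $S_n\uparrow\infty$ such that
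$$Y_0^+\le\mathbb EY_{S_n}^++\mathbb E\int_0^{S_n}\mathbf 1_{\{Y_{t-}>0\}}\,dD_t .$$
Indeed, $Y^+-Y_0^+-\int\mathbf 1_{\{Y_->0\}}dY$ is nondecreasing [Pr, §IV.7], and one localizes $\int\mathbf 1_{\{Y_->0\}}d(Y+D)$. If $Y+D$ is a local martingale, adding the inequality for $-Y$ gives, with $\operatorname{sgn}0=0$,
$$|Y_0|\le\mathbb E|Y_{S_n}|+\mathbb E\int_0^{S_n}\operatorname{sgn}(Y_{t-})\,dD_t .$$

In particular, let $u=\mathbb E_\cdot D_\zeta$, where $D$ is a difference of additive functionals with finite potentials. Then (P1) and (P3) give
$$u^+(x)\le\mathbb E_x\int_0^\zeta\mathbf 1_{\{u(X)_{t-}>0\}}\,dD_t. \tag{5}$$
Against a continuous integrator, left limits may be replaced by values.

**Lemma 1.** *Let $(U_\alpha)_{\alpha>0}$ be a sub-Markov resolvent of kernels on a measurable space. Let $h(x,y)$ be measurable in $x$ and continuous in $y$, with $|h(x,y)|\le H(x)<\infty$ and $U_1H<\infty$. Then $v=U_1h(\cdot,v)$ has a least and a greatest measurable solution.*

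*Proof.* Put $q=U_1H$ and $J=\{v\text{ measurable}:|v|\le q\}$. Every solution lies in $J$. The resolvent equation gives
$$q=U_{n+1}(H+nq)=\sum_{j\ge0}(nU_{n+1})^jU_{n+1}H .$$
In particular $(nU_{n+1})^jq\to0$ as $j\to\infty$. For $v\in J$ and $|\psi|\le H$ we therefore have
$$v=U_1\psi\iff v=U_{n+1}(\psi+nv). \tag{6}$$
The forward implication is the resolvent equation. For the converse, $v-U_1\psi$ is fixed by $nU_{n+1}$ and bounded in modulus by $2q$, so it vanishes.

Define
$$h_n(x,y)=\inf_{z\in\mathbb Q}\{h(x,z)+n|y-z|\}.$$
Then $-H\le h_n\le h_{n+1}\le h$, and $y\mapsto h_n(x,y)+ny$ is continuous and nondecreasing. Also $h_n(x,y_n)\to h(x,y)$ whenever $y_n\to y$.

The map $\Phi_nv=U_{n+1}(h_n(\cdot,v)+nv)$ sends $J$ into $J$ and preserves order. By dominated convergence it preserves pointwise limits of sequences. So $\Phi_n^j(-q)$ increases, as $j\to\infty$, to a fixed point $v_n$, which lies below every $v\in J$ with $\Phi_nv\le v$. By (6), $v_n=U_1h_n(\cdot,v_n)$.

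If $v$ is $v_{n+1}$, or any solution of $v=U_1h(\cdot,v)$, then (6) gives $\Phi_nv\le v$. Hence $v_n$ increases to a limit $v_*$ that lies below every solution. Dominated convergence gives $v_*=U_1h(\cdot,v_*)$.

Applying this to $-h(x,-y)$ gives the greatest solution. ∎

## 3. Proof of Theorem A

By (S) and continuity, $f\le g$ for $y\ge0$ and $f\ge-g$ for $y\le0$. Hence
$$|f(x,y)|\le2g(x)-f(x,y)\operatorname{sgn}y. \tag{7}$$
Put $A=A^1-A^2$ and $w=p_1-p_2=\mathbb E_\cdot A_\zeta$.

**Step 1: a priori bound and uniqueness.** If $u$ solves (2), apply (5) with $dD=f_u(X)\,dB+dA$. This gives $u\le p_1$. Symmetrically, $u\ge-p_2$.

If $f$ is nonincreasing and $u_1,u_2$ are solutions, (5) gives
$$(u_1-u_2)^+\le R_B\big(\mathbf 1_{\{u_1>u_2\}}(f_{u_1}-f_{u_2})\big)\le0.$$
By symmetry $u_1=u_2$.

**Step 2: time change.** Put
$$F(x)=\sup_{-p_2(x)\le y\le p_1(x)}|f(x,y)|,\qquad C_t=\int_0^t(1+F)(X_s)\,dB_s .$$
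The paths of $p_i(X)$ are bounded, so (Q) shows that $C$ is finite on $[0,\zeta)$. Let $\check X$ be the process of (P2), with resolvent $(U_\alpha)$. Define
$$\pi_xy=(-p_1(x))\vee y\wedge p_2(x),\qquad h(x,y)=\pi_xy+\frac{f(x,w(x)+\pi_xy)}{1+F(x)} .$$
Since $w+\pi y\in[-p_2,p_1]$, we have $|h|\le H:=1+p_1+p_2$. Optional sampling gives $U_1H\le H$. By Lemma 1, it now suffices to prove that
$$u\text{ solves (2)}\iff v=u-w\text{ solves }v=U_1h_v . \tag{8}$$

Suppose that $u$ solves (2). Then $v=U_0\psi$, where $\psi=f_u/(1+F)$ and $U_0|\psi|<\infty$. So $v=U_1(v+\psi)$. By Step 1, $-p_1\le v\le p_2$, and thus $v+\psi=h_v$. This proves one implication. Steps 3 and 4 prove the other.

**Step 3: the truncation is inactive.** Let $v=U_1h_v$. This is a difference of finite $1$-excessive functions of $\check X$. Thus $v(\check X)$ is càdlàg, and
$$e^{-s}v(\check X_s)+\int_0^se^{-r}h_v(\check X_r)\,dr \tag{9}$$
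is a martingale.

Put $\gamma=g/(1+F)$. By (P1) and optional sampling, $p_2(\check X_s)+\int_0^s\gamma(\check X_r)\,dr$ is a supermartingale. After integration by parts, (P3) applies to
$$Y_s=e^{-s}(v-p_2)(\check X_s),\qquad dD_s=e^{-s}(h_v-p_2-\gamma)(\check X_s)\,ds .$$
On $\{v>p_2\}$ we have $h_v-p_2-\gamma=(f(\cdot,p_1)-g)/(1+F)\le0$. Hence
$$(v-p_2)^+(x)\le\mathbb E_x\big[e^{-S_n}U_1H(\check X_{S_n})\big]=\mathbb E_x\int_{S_n}^\infty e^{-r}H(\check X_r)\,dr\longrightarrow0 .$$
So $v\le p_2$, and symmetrically $v\ge-p_1$. Thus $u=v+w$ lies in $[-p_2,p_1]$, and $h_v=v+f_u/(1+F)$.

**Step 4: integrability and the equation.** Integrate (9) by parts and add the martingale $w(\check X_s)+A_{\tau_s}$. We find that
$$u(\check X_s)+\int_0^s\frac{f_u}{1+F}(\check X_r)\,dr+A_{\tau_s} \tag{10}$$
is a local martingale. The integrand is bounded by $1$.

Apply the second inequality of (P3), choosing $S_n$ so that they also reduce (10). The stopping times $S_n'=\tau_{S_n}$ increase to a limit $\ge\zeta$. Using (7), we obtain
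$$|u(x)|+\mathbb E_x\int_0^{S_n'}|f_u|(X_t)\,dB_t\le\mathbb E_x|u(X_{S_n'})|+2R_Bg(x)+\mathbb E_x(A^1_\zeta+A^2_\zeta).$$
Since $|u|\le p_1+p_2$, the first term on the right tends to $0$ by (P1). This proves (3).

Dominated convergence now lets us pass to the limit in
$$u(x)=\mathbb E_xu(X_{S_n'})+\mathbb E_x\int_0^{S_n'}f_u(X_t)\,dB_t+\mathbb E_xA_{S_n'} ,$$
which gives (2). This proves (8). By (8), estimate (3) holds for every solution.

**Step 5: the q.e. version.** Every exceptional set lies in a Borel exceptional set with absorbing complement. The restriction of $X$ to that complement is a right process, to which Steps 1–4 apply.

Any other q.e. solution solves (2) everywhere on a smaller absorbing set of the same kind. The iterations in Lemma 1 commute with restriction to absorbing sets, so extremality holds q.e. Finally, finite potentials of continuous additive functionals are quasi-continuous [KR1, Lemmas 2.3 and 5.2]. ∎

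## 4. The linear equation for an arbitrary Dirichlet form

We work in the setting of §1.3 and use Borel versions of quasi-continuous functions. Hats denote dual objects.

Killing $X$ at a bounded rate $\phi\ge0$ gives the process of the quasi-regular Dirichlet form $\mathcal E^\phi=\mathcal E+(\phi\,\cdot,\cdot)$. This form has the same domain, nests and smooth measures as $\mathcal E$, and its potential operator is $R^\phi$. It is transient if $\phi>0$. We use the following facts about positive smooth measures.

**(D1)** For Borel $\psi\ge0$, $\int\psi\,R^\phi\sigma\,dm=\int\hat R^\phi\psi\,d\sigma$. A potential or co-potential that is finite a.e. is quasi-continuous, hence finite q.e. [KR1, Lemmas 3.1 and 2.3]. An a.e. inequality between quasi-continuous functions holds q.e. [MR, §IV.3].

**(D2)** Let $\mathcal E^\phi$ be transient and $\sigma_2$ finite. Then $R^\phi\sigma_2<\infty$ q.e., and $R^\phi\sigma_1\le R^\phi\sigma_2$ implies $\|\sigma_1\|\le\|\sigma_2\|$ [KR1, Proposition 3.2 and Lemma 2.6].

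Since $\hat R^\phi\phi\le1$, (D1) gives
$$\int\phi\,R^\phi|\sigma|\,dm\le\|\sigma\|. \tag{11}$$

For $0\le\phi\le\chi\le1$ put $Kv=R^\chi((\chi-\phi)v)$. Expanding $\exp\int_0^t(\chi-\phi)(X_s)\,ds$ in a power series and using the Markov property gives
$$R^\phi\sigma=\sum_{j\ge0}K^jR^\chi\sigma,\qquad\sigma\ge0. \tag{12}$$
In particular $R\sigma=\sum_{j\ge0}R_1^j(R_1\sigma)$.

The operator $R_1$ is a positive contraction of $L^1(m)$. **Hopf's theorem** [Kr, §3.1] says that, for $0\le\psi\in L^1(m)$, the sum $\sum_{j\ge0}R_1^j\psi$ is finite a.e. outside $E_c$ and belongs to $\{0,\infty\}$ a.e. on $E_c$. We need the following consequence.

**(D3)** If $d\ge0$ and $Rd$ or $\hat Rd$ is bounded, then $d=0$ a.e. on $E_c$. If $v\ge0$ is bounded and $R_1v\le v$ a.e., then $R_1v=v$ a.e. on $E_c$. The same holds for $\hat R_1$.

To see this, fix $0<\psi\in L^1(m)$. If $Rd$ is bounded, apply Hopf's theorem to $d\wedge\psi$. If $\hat Rd$ is bounded, use $\int d\,R\psi\,dm=\int\psi\,\hat Rd\,dm<\infty$. For the remaining assertions take $d=v-R_1v$ or $d=v-\hat R_1v$ and sum the telescoping series.

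**Lemma 2.** *Let $\sigma\in\mathcal M$.*

*(a) If (4) holds for one rate $\phi$ with $\phi u\in L^1(m)$, it holds for all such rates. If $\mathcal E$ is transient, (4) is equivalent to $u=R\sigma$ q.e.*

*Moreover, if $u$ solves $-Lu=\sigma$, then:*

*(b) $\sigma(\{u>0\})\ge0\ge\sigma(\{u<0\})$;*

*(c) $T_ku\in\mathcal F_e$ and $\mathcal E(T_ku,T_ku)\le\int T_ku\,d\sigma$;*

*(d) $\sigma(I)=0$ for every recurrent set $I$.*

Since $m$ is $\sigma$-finite, finitely many a.e. finite functions always admit a common rate. By (a), the relation $-Lu=\sigma$ is therefore linear.

*Proof.* (a) Let $\phi\le\chi$ be rates with $\chi u\in L^1$, and put $\rho=\phi u+\sigma$. Equation (4) for $\chi$ reads
$$u=Ku+R^\chi\rho .$$
By (12), $R^\phi\rho$ satisfies this equation. So (4) for $\phi$ implies (4) for $\chi$.

Conversely, iteration gives $u=K^nu+\sum_{j<n}K^jR^\chi\rho$. Here $K^nu\to0$ q.e., because
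$$\sum_{n\ge1}K^n|u|=R^\phi((\chi-\phi)|u|)<\infty\quad\text{q.e.}$$
Hence $u=R^\phi\rho$. Two arbitrary admissible rates are compared through their maximum. If $\mathcal E$ is transient, the same argument works with $\phi=0$, by (D2).

(b) Inequality (5) for the killed process gives $0\le u^+\le R^\phi(\phi u^++\mathbf 1_{\{u>0\}}\sigma)$. By (D2),
$$\sigma^-(\{u>0\})\le\sigma^+(\{u>0\})+\|\phi u\|_{L^1}.$$
Replace $\phi$ by $\varepsilon\phi$ and let $\varepsilon\downarrow0$. Then apply the result to $-u$.

(c) We adapt the proof of [KR1, Theorem 4.2]. Put $\rho=\phi u+\sigma$, and choose a nest $(Z_n)$ such that each $\mathbf 1_{Z_n}|\rho|$ has finite energy integral. The functions $u_n=R^{\phi+1/n}(\mathbf 1_{Z_n}\rho)$ converge to $u$ q.e. They belong to $D(\mathcal E)$ and satisfy
$$\mathcal E(u_n,v)+\big((\phi+1/n)u_n,v\big)=\int_{Z_n}v\,d\rho$$
for quasi-continuous $v\in D(\mathcal E)$. By the contraction property [KR1, Lemma 4.1],
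$$\mathcal E(T_ku_n,T_ku_n)\le\mathcal E(u_n,T_ku_n)\le\int_{Z_n}T_ku_n\,d\rho\longrightarrow\int T_ku\,d\rho .$$
By the Banach–Saks theorem, the Cesàro means of a subsequence of $(T_ku_n)$ are Cauchy for the symmetric part of $\mathcal E$. They converge a.e. to $T_ku$. Thus $T_ku\in\mathcal F_e$ and
$$\mathcal E(T_ku,T_ku)\le\int T_ku\,d\sigma+k\|\phi u\|_{L^1}.$$
Again replace $\phi$ by $\varepsilon\phi$ and let $\varepsilon\downarrow0$.

(d) Since $R_1\mathbf 1_I=\mathbf 1_I$, we have $R_1\mathbf 1_{E\setminus I}\le\mathbf 1_{E\setminus I}$. So $R\mathbf 1_I=0$ a.e. outside $I$, and $R\mathbf 1_{E\setminus I}=0$ a.e. on $I$. By duality both statements hold for $\hat R$. Hence $\hat R^\phi(\phi\mathbf 1_I)=\mathbf 1_I\hat R^\phi\phi$ a.e.

Put $v=1-\hat R^\phi\phi=\hat{\mathbb E}_\cdot\exp(-\int_0^\zeta\phi(X_s)ds)$. The Markov property gives
$$\hat R(\phi v)=\hat{\mathbb E}_\cdot\int_0^\zeta\phi(X_t)\,e^{-\int_t^\zeta\phi(X_s)ds}\,dt\le1 .$$
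By (D3), $v=0$ a.e. on $E_c$. Therefore $\hat R^\phi(\phi\mathbf 1_I)=\mathbf 1_I=R_1\mathbf 1_I$ a.e., and hence q.e. by (D1).

Multiply (4) by $\phi\mathbf 1_I$, integrate and use (D1). The result is $\int_I\phi u\,dm=\int_I\phi u\,dm+\sigma(I)$. ∎

## 5. Proof of Theorem B

Put $\nu=m+|\mu|$. Choose Borel densities $a=dm/d\nu\in[0,1]$ and $b=d\mu/d\nu\in[-1,1]$, and set
$$h(x,y)=a(x)f(x,y)+b(x).$$
Then $f_um+\mu=h_u\nu$. The main step is the construction of a barrier.

**Lemma 3.** *Assume the first inequality in (LL). Then there are a quasi-continuous $\overline u\ge0$ and $\kappa\in L^1(\nu)$ such that*
$$-L\overline u=\kappa\nu,\qquad \kappa(x)>\sup_{y\ge\overline u(x)}h(x,y)\quad\text{for q.e. }x.$$

*Proof.* **Step 1: a monotone majorant.** Choose a Borel function $\psi\in L^1(\nu)$ with $0<\psi\le1$. Put $G_0=ag+|b|$ and $G=G_0+\psi\in L^1(\nu)$. Note that $h\le G_0$ for $y\ge0$. Define
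$$\ell(x,y)=\max\Big\{\sup_{z\ge y^+}h(x,z),\ G_0(x)-y^+\Big\}+\psi(x)e^{-y^+}.$$
This function is continuous and nonincreasing in $y$. With the convention $0\cdot\infty=0$, it satisfies
$$G-2y^+\le\ell(\cdot,y)\le G,\qquad \ell(\cdot,+\infty)=af_++b .$$

**Step 2: approximate barriers.** Apply Theorem A to the process killed at rate $1/n$, with $B=A^\nu$, nonlinearity $\ell$, $A^1=A^2=0$, and $G$ in place of $g$. We obtain a quasi-continuous $w_n$ such that, with $\kappa_n=\ell(\cdot,w_n)$,
$$w_n=R_{1/n}(\kappa_n\nu),\qquad R_{1/n}(|\kappa_n|\nu)\le2R_{1/n}(G\nu).$$
By (D2), $\|\kappa_n\|_{L^1(\nu)}\le2\|G\|_{L^1(\nu)}$. By (11), $w_n\in L^1(m)$. Hence
$$-Lw_n=\kappa_n\nu-\tfrac1nw_nm. \tag{13}$$

On $\{w_n<0\}$ the right side is at least $G\nu$, and $G>0$. Lemma 2(b) therefore gives $w_n\ge0$.

On $\{w_n>w_{n+1}\}$ we have $\kappa_n\le\kappa_{n+1}$ and $w_n/n>w_{n+1}/(n+1)$. Lemma 2(b), applied to $w_n-w_{n+1}$, shows that this set is $m$-null. Thus, q.e.,
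$$w_n\uparrow w\in[0,\infty],\qquad \kappa_n\downarrow\kappa:=\ell(\cdot,w).$$
By Fatou's lemma $\kappa\in L^1(\nu)$, and $|\kappa_n|\le G+|\kappa|$.

Write (13) in the form (4) with $\phi=1$ and let $n\to\infty$. This gives
$$w=R_1w+R_1(\kappa\nu)\quad\text{q.e.}, \tag{14}$$
where the last term is finite q.e. Lemma 2(d) gives $\int_I\kappa_n\,d\nu=\frac1n\int_Iw_n\,dm\ge0$, so
$$\int_I\kappa\,d\nu\ge0\quad\text{for every recurrent set }I. \tag{15}$$

**Step 3: the limit is finite.** Let $N=\{w=\infty\}$. We have
$$w\le R(G\nu)=\sum_{j\ge0}R_1^j\big(R_1(G\nu)\big),$$
and $R_1(G\nu)\in L^1(m)$ by (11). Hopf's theorem gives $m(N\setminus E_c)=0$.

By (14), $R_1\mathbf 1_N=0$ q.e. outside $N$. So $R_1\mathbf 1_N\le\mathbf 1_N$ q.e., and equality holds a.e. by (D3). The quasi-continuous function $R_1\mathbf 1_N$ thus takes only the values $0$ and $1$ a.e., hence q.e.

Choose a Borel set $I$ with $\mathbf 1_I=R_1\mathbf 1_N$ q.e. Then $I=N$ a.e., $I\subset N$ q.e., and $R_1\mathbf 1_I=\mathbf 1_I$ q.e. If $m(N)>0$, then $I$ is recurrent and $\kappa=af_++b$ q.e. on $I$. By (15),
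$$0\le\int_I\kappa\,d\nu=\int_If_+\,dm+\mu(I),$$
which contradicts (LL). Hence $w<\infty$ a.e.

**Step 4: the limit is a solution.** Choose a rate $\phi$ with $\phi w\in L^1(m)$, and put $\rho=\phi w+\kappa\nu\in\mathcal M$. By (13) and Lemma 2(a), $w_n\le R^\phi(\phi w+\kappa_n\nu)$. Hence $w\le R^\phi\rho<\infty$ q.e.

Conversely, (14) reads $w=Kw+R_1\rho$, with $K$ as in (12) for $\chi=1$. Iterating and using $K^nw\ge0$ gives
$$w\ge\sum_{j<n}K^jR_1\rho\longrightarrow R^\phi\rho .$$
So $w=R^\phi\rho$ q.e. Thus $\overline u=w$ is quasi-continuous and solves $-L\overline u=\kappa\nu$. The strict inequality for $\kappa$ holds because $\psi e^{-w}>0$ q.e. ∎

**Proof of (i).** Lemma 3 yields a comparison principle:
$$\text{if }-Lu=\eta\nu\in\mathcal M\text{ and }\eta\le\sup_{y\ge\overline u}h(\cdot,y)\text{ on }\{u>\overline u\},\text{ then }u\le\overline u\text{ q.e.} \tag{16}$$
Indeed, Lemma 2(b) gives $\int_{\{u>\overline u\}}(\eta-\kappa)\,d\nu\ge0$, while the integrand is strictly negative. So $u\le\overline u$ a.e., and hence q.e.

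Applying Lemma 3 to $-f(x,-y)$ and $-\mu$ gives a lower barrier $\underline u\le0$ with the symmetric property. Taking $\eta=h_u$ shows that every solution of (1) lies between $\underline u$ and $\overline u$.

Take finite Borel versions with $\underline u\le0\le\overline u$ everywhere. Choose a rate $\phi$ with $\phi(\overline u-\underline u)\in L^1(m)$. Put
$$\pi_xy=\underline u(x)\vee y\wedge\overline u(x),\qquad \tilde f(x,y)=f(x,\pi_xy)+\phi(x)\,\pi_xy .$$
Then $\tilde f$ satisfies (S) with $\tilde g=g+\phi(\overline u-\underline u)\in L^1(m)$. It satisfies (Q), since $\sup_{|y|\le r}|\tilde f(\cdot,y)|\le F_r+r$. By Theorem A for $\mathcal E^\phi$, the equation
$$u=R^\phi(\tilde f_u+\mu) \tag{17}$$
has a least and a greatest solution. It remains to check that (1) and (17) have the same solutions.

A solution of (1) lies between the barriers, so it solves (17) by Lemma 2(a).

Conversely, let $u$ solve (17). By (3) and (D2), $\tilde f_u\in L^1(m)$. By (11), $\phi u\in L^1(m)$. Hence
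$$-Lu=\big[h(\cdot,\pi u)+a\phi\,(\pi u-u)\big]\nu .$$
On $\{u>\overline u\}$ the bracket is at most $h(\cdot,\overline u)$. So $u\le\overline u$ by (16), and symmetrically $u\ge\underline u$. Thus $\pi u=u$ and $u$ solves (1).

**Proof of (ii).** Lemma 2(b) gives $-\int f_u\operatorname{sgn}u\,dm\le\|\mu\|$. Together with (7), this is the first estimate. The rest follows from Lemma 2(c), because $f_u\,T_ku\le kg$.

**Proof of (iii).** If $u$ is a solution and $I$ is recurrent, Lemma 2(d) gives $\int_If_u\,dm+\mu(I)=0$. Since $f_+<f_u<f_-$ and $m(I)>0$, (LL) follows.

**Proof of (iv).** Let $z=u_1-u_2$ be the difference of two solutions. Lemma 2(b) gives
$$0\le\int(f_{u_1}-f_{u_2})\operatorname{sgn}z\,dm=-\|f_{u_1}-f_{u_2}\|_{L^1}.$$
So $f_{u_1}=f_{u_2}$ a.e. If $f$ is strictly decreasing, then $z=0$ a.e., and hence q.e.

In general $-Lz=0$. Choose a rate $\phi$ with $\phi z\in L^1(m)$. Formula (4) with rate $\varepsilon\phi$ gives $|z|\le\varepsilon R(\phi|z|)$. This potential is finite a.e. outside $E_c$, so $z=0$ a.e. there. ∎

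**Consistency with [KR1].** Let $\mathcal E$ be transient and let the data be as in Theorem B. Every probabilistic solution has $f_u\in L^1(m)$, by (3) and (D2). Lemma 2(a) then shows that the two notions of solution coincide.

## 6. Proof of Theorem C

Let $E=\{-1,1\}^{\mathbb Z}$, with the uniform product measure $m$ and the shift $(\theta x)_j=x_{j+1}$. Put
$$\mathcal E(u,v)=\int(2u-u\circ\theta)\,v\,dm,\qquad D(\mathcal E)=L^2(m).$$
We have $\mathcal E(u,u)\ge\|u\|_2^2$ and $|\mathcal E(u,v)|\le3\|u\|_2\|v\|_2$. The semigroup $e^{-2t}\sum_n\frac{t^n}{n!}\,u\circ\theta^n$ and its adjoint are sub-Markov. So $\mathcal E$ is a regular transient Dirichlet form satisfying the strong sector condition.

The process waits an exponential time of rate $2$, and then either jumps from $x$ to $\theta x$ or dies, with equal probabilities. Stopping at that time shows that any solution, in the Feynman–Kac sense or in the local martingale sense of [K1], is a finite measurable function with
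$$2u-u\circ\theta=\mathbf f(\cdot,u)+c\quad\text{a.e.} \tag{18}$$

We use the following observation twice.

(∗) *If $r:E\to\mathbb R$ is measurable and $r\circ\theta\ge2r$ a.e. on $\{r>0\}$, then $r\le0$ a.e.*

This holds because $r^+\circ\theta\ge2r^+$, while $r^+\circ\theta$ and $r^+$ have the same law.

**Step 1: a map with no invariant graph.** Identify $\mathbb R^2$ with $\mathbb C$ and put $a=x_0/2$. For $|z|\le1$ define
$$\Psi(x,z)=\frac{a-z}{1-az}.$$
For $z=r\omega$ with $r\ge1$ and $|\omega|=1$, put $s=(2-r)^+$ and define
$$\Psi(x,z)=(2r-1)\,e^{i\pi s}\,\frac{\omega-sa}{1-sa\omega}.$$
The definitions agree at $r=1$, so $\Psi$ is continuous. For $|z|\ge1$ we have $|\Psi|=2|z|-1$. The function $H(x,z)=2z-\Psi(x,z)$ equals $z/|z|$ for $|z|\ge2$, so it is bounded.

We claim that no measurable $v:E\to\mathbb C$ satisfies
$$v\circ\theta=\Psi(\cdot,v)\quad\text{a.e.} \tag{19}$$
Suppose that $v$ does. Applying (∗) to $|v|-1$ gives $|v|\le1$ a.e. Put
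$$t=\log_3\left|\frac{1+v}{1-v}\right|\in[-\infty,\infty].$$
On the closed unit disc,
$$\frac{1+\Psi}{1-\Psi}=\frac{1+a}{1-a}\cdot\frac{1-z}{1+z}=3^{x_0}\,\frac{1-z}{1+z}.$$
Hence $t\circ\theta=x_0-t$ a.e.

The disjoint sets $\{t=+\infty\}$ and $\{t=-\infty\}$ are exchanged by $\theta$. They therefore have equal measure and are $\theta^2$-invariant. Since $\theta^2$ is ergodic, both are null. Consequently $t$ is finite a.e., and
$$t\circ\theta^{2n}-t=\sum_{j=0}^{n-1}(x_{2j+1}-x_{2j}).$$
The laws of the left side form a tight family, because $\theta$ preserves $m$. The right side is a simple random walk at time $2n$, whose laws are not tight. This contradiction proves the claim.

**Step 2: imposing the sign condition.** Let $M=\sup|H|\ge1$ and $c=12M\in\mathbb C$. Choose a continuous $\chi:\mathbb C\to[0,1]$ equal to $1$ on $\{|z-c|\le3M\}$ and to $0$ on $\{|z-c|\ge4M\}$. Put
$$\mathbf f(x,z)=\chi(z)\big(H(x,z-10M)-2M\big).$$
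Then $|\mathbf f|\le3M$. On the support of $\chi$ we have $\operatorname{Re}z\ge8M\ge|z|/2$, so
$$\langle\mathbf f(x,z),z\rangle\le\chi(z)\,(M|z|-2M\operatorname{Re}z)\le0.$$

Suppose that $u$ satisfies (18). Then $(u-c)\circ\theta=2(u-c)-\mathbf f(\cdot,u)$. Applying (∗) to $|u-c|-3M$ gives $|u-c|\le3M$ a.e., so $\chi(u)=1$ a.e. Therefore $v=u-10M$ satisfies $2v-v\circ\theta=H(\cdot,v)$. This is (19), which has no solution. ∎
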